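\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\jap}{\langle\xi\rangle}

\title{\large\bfseries\scshape An explicit symmetrizer for hyperbolic systems\\ with Zygmund-type coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small We give a short, elementary proof of a theorem of Colombini, Del Santo, Fanelli and M\'etivier on first order hyperbolic systems with constant multiplicities and time-dependent coefficients. It states that a Zygmund condition in $L^p$, $p>1$, gives energy estimates without loss of derivatives, and that a log-Zygmund condition gives a loss proportional to $t^{1-1/p}$. We write the symmetrizer in closed form, by multiplying together the spectral projectors of the successive dyadic regularizations of the symbol. No Littlewood--Paley theory, paraproducts or auxiliary differential equations are needed. An explicit example shows that the estimate without loss fails for $p=1$.}

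\paragraph*{Mathematics Subject Classification (2020):}{\small 35L45 (primary); 35B45, 35B65 (secondary).}

\paragraph*{Keywords:}{\small hyperbolic systems, Zygmund conditions, symmetrizer, spectral projectors, loss of derivatives.}

\section{Introduction}

This note concerns energy estimates for the first order system
\begin{equation}\label{eq:L}
Lu=\partial_tu+\sum_{j=1}^nA_j(t)\,\partial_ju,\qquad (t,x)\in[0,T]\times\R^n,
\end{equation}
when the real $m\times m$ matrices $A_j$ are not Lipschitz continuous.

\medbreak
The model problem is the wave equation $\partial_t^2u=a(t)\partial_x^2u$, with $a$ lying between two positive constants. Colombini, De Giorgi and Spagnolo \cite{CDGS} proved an estimate with finite loss of derivatives under an integral log-Lipschitz condition. Their method is to treat the frequency $\xi$ after regularizing $a$ at the time scale $1/|\xi|$. Tarama \cite{Tar} added a lower order term to the energy, which let him place the hypothesis on second differences of $a$. He obtained no loss under an integral Zygmund condition, and a finite loss under a log-Zygmund one. Recently Ghisi and Gobbino \cite{GG} have recast such scalar results as approximation problems, in which the error of an approximant is balanced against its second derivative.

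The theorem for systems with constant multiplicities is due to Colombini, Del Santo, Fanelli and M\'etivier \cite{CDFM}. The later papers \cite{Fan} and \cite{CDFM2} discuss their construction, but we know of no other proof.

To see where the difficulty lies, take the Fourier transform in $x$. The system becomes $v'=-i\rho B(t)v$, with $\rho=|\xi|$. Suppose for a moment that $B$ is smooth, let $P$ be one of its eigenprojectors, and let $Q$ be a matrix function with $Q=QP$. Then $Qv$ evolves by a pure phase, up to the source term
\[
Q'v=Q'Pv+QP'v .
\]
The second term couples different eigenvalues, and a corrector of order $1/\rho$ removes it. The first cannot be removed in this way. One has to choose $Q$ so that $Q'P$ is integrable in time, uniformly in the regularization, and $Q=P$ does not achieve this. In \cite{CDFM} the corresponding weights are approximate solutions of differential equations whose coefficients are distributions. Constructing them requires logarithmic Besov spaces, paraproduct and composition estimates, and a fixed point argument.

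\medbreak
Our observation is that no equation has to be solved. Let $P_k$ be the spectral projector of the symbol regularized at scale $2^{-k}$, let $2^N$ be comparable to $\rho$, and take
\begin{equation}\label{eq:introQ}
Q=P_{k_0}P_{k_0+1}\cdots P_N
\end{equation}
with $k_0$ fixed. By Leibniz's rule, $Q'P_N$ is a sum of terms in which $P_k'$ stands between two matrices exponentially close to $P_k$. Since $P_kP_k'P_k=0$, the sum converges in $L^1$. This argument, Lemma \ref{l:product} below, replaces the whole construction just described. It uses no eigenvectors, and treats simple and multiple eigenvalues alike.

The other ingredients are known. Linking the regularization to the frequency comes from \cite{CDGS}, and the use of a lower order corrector from \cite{Tar,CDFM}; see also \cite{CDR}. We write the corrector with the reduced resolvent, as in Kato's proof of the adiabatic theorem \cite{Kato50}, which also exploits $PP'P=0$; see \cite{NR} for non-self-adjoint generators. Products of nearby projectors are a classical discrete form of Kato's parallel transport. In \eqref{eq:introQ} the product runs over scales instead of times, and the summation over scales is in the spirit of Young's integral \cite{Young}. The regularization is by the Steklov means of approximation theory \cite{JS}. No result of \cite{CDFM} is used.

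\medbreak
Section \ref{s:results} contains the statements, and Section \ref{s:tools} two elementary lemmas. In Section \ref{s:proof} we construct the symmetrizer and prove the theorems. Section \ref{s:p1}, which is not needed for the proof, discusses the case $p=1$.

\subsection*{Notations}
We write $|\cdot|$ for the Hermitian norm on $\C^m$ and for the associated operator norm, and $v\cdot w$ for the Hermitian product. A prime denotes a time derivative. We set $\jap=(1+|\xi|^2)^{1/2}$ and $\|u\|_{H^s}=\|\jap^s\wh u\|_{L^2}$.

\section{Basic definitions and main results}\label{s:results}

The symbol of \eqref{eq:L} is $A(t,\xi)=\sum_j\xi_jA_j(t)$.

\begin{defin}
The operator $L$ is \emph{hyperbolic with constant multiplicities} if, for $t\in[0,T]$ and $\xi\neq0$, the matrix $A(t,\xi)$ is diagonalizable with real eigenvalues, and their multiplicities are independent of $(t,\xi)$.
\end{defin}

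Fix $p\in\,]1,+\infty]$ and $\ell\in\{0,1\}$, and put $\gamma=1-1/p$. As in \cite{CDFM}, we assume that the $A_j$ are bounded, say $|A_j|\le K_0$, and that
\begin{equation}\label{hyp}
\bigl\|A_j(\cdot+\tau)+A_j(\cdot-\tau)-2A_j\bigr\|_{L^p([\tau,T-\tau])}\le K\,\tau\,\log^\ell\Bigl(1+\frac1\tau\Bigr)
\end{equation}
for $0<\tau<T/2$. This is the Zygmund condition if $\ell=0$, and the log-Zygmund condition if $\ell=1$.

By Lemma \ref{l:smooth}, which does not use hyperbolicity, each $A_j$ agrees almost everywhere with a continuous function. As usual, we identify it with that function. If $L$ has constant multiplicities, the distinct eigenvalues $\lambda_1<\dots<\lambda_r$ of $A(t,\xi)$ are then continuous. By compactness there is $\delta>0$ such that $\lambda_{j+1}-\lambda_j\ge\delta$ for $|\xi|=1$.

All constants below depend only on $m,n,p,K_0,K$ and $\delta$. In particular they are independent of $T$, $s$ and $\xi$. The following three theorems contain all the results stated in Section 2 of \cite{CDFM}.

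\begin{thm}\label{th:Z}
Let $L$ be hyperbolic with constant multiplicities, and assume \eqref{hyp} with $\ell=0$. There are constants $C_1,C_2$ such that, for all $s\in\R$ and $u\in\mc C^1([0,T];H^\infty)$,
\begin{equation}\label{est:Z}
\sup_{t\in[0,T]}\|u(t)\|_{H^s}\le C_1e^{C_2T}\Bigl(\|u(0)\|_{H^s}+\int_0^T\|Lu(\tau)\|_{H^s}\,d\tau\Bigr).
\end{equation}
\end{thm}

\begin{thm}\label{th:LZ}
Let $L$ be hyperbolic with constant multiplicities, and assume \eqref{hyp} with $\ell=1$. There are constants $C_1,C_2,\wt\beta$ such that, with $\beta(t)=\wt\beta\,t^\gamma$, for all $s\in\R$ and $u\in\mc C^1([0,T];H^\infty)$,
\[
\sup_{t\in[0,T]}\|u(t)\|_{H^{s-\beta(t)}}\le C_1e^{C_2T}\Bigl(\|u(0)\|_{H^s}+\int_0^T\|Lu(\tau)\|_{H^{s-\beta(T)+\beta(T-\tau)}}\,d\tau\Bigr).
\]
In particular, for $p=+\infty$ the loss is $\wt\beta t$, and $Lu(\tau)$ is measured in $H^{s-\wt\beta\tau}$.
\end{thm}

To treat both cases together, we set $\beta\equiv0$ when $\ell=0$.

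\begin{thm}\label{th:CP}
Under the hypotheses of either theorem, let $u_0\in H^s$ and $f\in L^1([0,T];H^s)$. The problem $Lu=f$, $u(0)=u_0$ has a unique solution in $\mc C([0,T];H^{s-\beta(T)})$, which depends continuously on the data. Thus it is well-posed in every $H^s$ if $\ell=0$, and in $H^\infty$ with finite loss if $\ell=1$.
\end{thm}

\begin{rem}
The dependence of the constants on the spectral gap is left implicit in \cite{CDFM}, but it cannot be avoided. For $n=1$ and the constant matrix $\left(\begin{smallmatrix}0&1\\ \varepsilon^2&0\end{smallmatrix}\right)$ one has $K=0$, while the solution operator has norm at least $1/\varepsilon$ at every positive time.
\end{rem}

\section{Tools}\label{s:tools}

\subsection{Regularization of Zygmund functions}

We regularize by forward averages on $I=[0,3T/4]$, so that the coefficients need not be extended. The rest of $[0,T]$ is reached by reversing time. Set
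\[
\sigma=\gamma/2,\qquad h_k=2^{-k-4}\min\{1,T\}\quad(k\ge0).
\]

\begin{lemma}\label{l:smooth}
Let $B$ be a bounded real matrix function satisfying \eqref{hyp}. After modification on a null set, $B$ is continuous on $[0,T]$, and there are real matrix functions $B_k\in\mc C^2(I)$ such that
\begin{align}
\|B-B_k\|_{L^p(I)}+h_k^2\|B_k''\|_{L^p(I)}&\le C\,h_k\log^\ell(1/h_k),\label{est:Lp}\\
|B-B_k|+h_k|B_k'|&\le C\,2^{-\sigma k}\quad\text{on }I,\label{est:sup}\\
g:=\sum_{k\ge0}2^{-\sigma k}|B_k'|\quad\text{satisfies}\quad\int_Ig&\le C(1+T).\label{est:g}
\end{align}
\end{lemma}

\begin{proof}
Write $\Delta_hB(t)=B(t+h)-B(t)$ and $\mc M_hB(t)=h^{-1}\int_t^{t+h}B$. With $h=h_k$, define $B_k=2\mc M_h^2B-\mc M_{2h}^2B$. This makes sense on $I$ because $4h\le T/4$. Since $(\mc M_hB)'=h^{-1}\Delta_hB$, we have
\begin{equation}\label{eq:steklov}
\begin{gathered}
B-B_k=\int_0^1\!\!\int_0^1\Delta^2_{h(a+b)}B\,da\,db,\qquad
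hB_k'=2\mc M_h\Delta_hB-\tfrac12\mc M_{2h}\Delta_{2h}B,\\
h^2B_k''=2\Delta_h^2B-\tfrac14\Delta_{2h}^2B .
\end{gathered}
\end{equation}
These formulas and \eqref{hyp} give \eqref{est:Lp}. They also give $|B_0'|\le C/h_0$.

Let $f=B_{k+1}-B_k$. On an interval $J\subset I$ of length $h=h_k$, the rescaled embedding $W^{2,1}(0,1)\subset\mc C^1([0,1])$ reads
\[
\sup_J\bigl(|f|+h|f'|\bigr)\le\frac Ch\int_J\bigl(|f|+h^2|f''|\bigr).
\]
Cover $I$ by such intervals, with overlap at most two. Take first the maximum and then the sum over the covering. By H\"older's inequality and \eqref{est:Lp},
\begin{align*}
\sup_I\bigl(|f|+h|f'|\bigr)&\le C\,h^\gamma\log^\ell(1/h)\le C\,2^{-\sigma k},\\
\int_I|f'|&\le C\,T^\gamma\log^\ell(1/h)\le C(1+T)(k+1).
\end{align*}

Hence $B_k$ converges uniformly on $I$, and by \eqref{est:Lp} its limit equals $B$ almost everywhere. The same argument for $B(T-\cdot)$ covers $[T/4,T]$. So $B$ may be taken continuous on $[0,T]$, and then $B_k\in\mc C^2(I)$ by \eqref{eq:steklov}. Summing the differences, we find $|B-B_k|\le C2^{-\sigma k}$ and
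\[
h_k|B_k'|\le C2^{-k}+C\sum_{q<k}2^{q-k}2^{-\sigma q}\le C2^{-\sigma k},\qquad
\int_I|B_k'|\le C(1+T)(k+1)^2,
\]
where we used $T/h_0\le16(1+T)$. This proves \eqref{est:sup} and \eqref{est:g}.
\end{proof}

\subsection{Spectral projectors}

Averaging may split a multiple eigenvalue, so we use the projectors onto groups of eigenvalues. This is standard perturbation theory \cite{Kato}; we recall the argument to keep track of the constants.

Let $\mc H$ be the set of real diagonalizable matrices $H$ with $|H|\le nK_0$ and with exactly $r$ distinct eigenvalues $\lambda_1(H)<\dots<\lambda_r(H)$, all real and at least $\delta$ apart. Let $\Pi_j(H)$ be the eigenprojectors.

\begin{lemma}\label{l:proj}
There is a constant $\eta>0$ such that $\lambda_j$ and $\Pi_j$ extend smoothly to the $\eta$-neighbourhood of $\mc H$. The extensions and their first two derivatives are bounded by a constant. Moreover, the $\lambda_j$ are real, and
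\[
\lambda_{j+1}-\lambda_j\ge\delta/2,\qquad \Pi_j^2=\Pi_j,\qquad\Pi_j\Pi_q=0\ \ (q\ne j),\qquad\sum_j\Pi_j=\Id .
\]
\end{lemma}

\begin{proof}
For $H\in\mc H$, the formula $\Pi_j(H)=\prod_{q\ne j}(H-\lambda_q)/(\lambda_j-\lambda_q)$ gives $|\Pi_j(H)|\le C$. Thus $|(z-H)^{-1}|\le C$ outside the discs $|z-\lambda_j(H)|<\delta/8$. By the Neumann series, a bound of the same kind holds for $(z-X)^{-1}$ if $|X-H|<\eta$ and $\eta$ is small. Set
\[
\Pi_j(X)=\frac1{2\pi i}\oint_{|z-\lambda_j(H)|=\delta/4}(z-X)^{-1}dz,\qquad
\lambda_j(X)=\re\frac{\tr(X\Pi_j(X))}{\tr\Pi_j(X)} .
\]
The $\Pi_j(X)$ are the spectral projectors of $X$ for the groups of eigenvalues lying in the $r$ discs. By continuity, $\tr\Pi_j(X)$ is a positive integer, constant on the ball $|X-H|<\eta$. The number $\lambda_j(X)$ is the mean real part of the $j$-th group.

Two eigenvalues of $X$ belong to the same group exactly when their distance is less than $\delta/2$, and the groups are ordered by their real parts. Hence the definitions do not depend on $H$. The bounds follow by differentiating under the integral.
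\end{proof}

\section{Proof of the main results}\label{s:proof}

Fix $\xi\ne0$, and put $\rho=|\xi|$ and $B(t)=A(t,\xi/\rho)\in\mc H$. We have to estimate the solutions of
\begin{equation}\label{eq:ode}
v'=-i\rho B(t)v .
\end{equation}
Let $B_k$ and $g$ be given by Lemma \ref{l:smooth}. By \eqref{est:sup}, we can choose $k_0$ so that $|B_k-B|<\eta$ on $I$ for all $k\ge k_0$. We shall increase $k_0$ once more; until then, the constants $C$ do not depend on it.

\subsection{Construction of the symmetrizer}

Fix $j$, and write $P=\Pi_j(B)$ and $P_k=\Pi_j(B_k)$ for $k\ge k_0$. The two lemmas above give
\begin{equation}\label{est:P}
|P_k-P|\le C2^{-\sigma k},\qquad|P_k'|\le C|B_k'| .
\end{equation}
Differentiating $P_k^2=P_k$ and multiplying by $P_k$, we obtain
\begin{equation}\label{eq:PPP}
P_kP_k'P_k=0 .
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{l:product}
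For $N\ge k_0$, the product $Q=P_{k_0}P_{k_0+1}\cdots P_N$ satisfies, on $I$,
\[
|Q-P|\le C2^{-\sigma k_0},\qquad|Q'|\le C2^{\sigma N}g,\qquad|Q'P_N|\le C2^{\sigma k_0}g .
\]
\end{lemma}

\begin{proof}
Put $D_k=P_{k+1}-P_k$. Since $P_kP_{k+1}=P_k(\Id+D_k)$, we have
\[
P_a\cdots P_b=P_a(\Id+D_a)\cdots(\Id+D_{b-1})\qquad(k_0\le a\le b).
\]
By \eqref{est:P}, $\sum_{k\ge a}|D_k|\le C2^{-\sigma a}$. Therefore
\begin{equation}\label{est:prod}
|P_a\cdots P_b-P|\le C2^{-\sigma a}.
\end{equation}
This proves the first inequality, and shows that all these products are bounded. The second inequality then follows from Leibniz's rule,
\[
Q'=\sum_{k=k_0}^N(P_{k_0}\cdots P_{k-1})\,P_k'\,(P_{k+1}\cdots P_N),
\]
where empty products equal $\Id$.

Multiply this identity on the right by $P_N$. The term $k=k_0$ is bounded by $C|B_{k_0}'|\le C2^{\sigma k_0}g$. For $k>k_0$, the $k$-th term contains the factor $P_{k-1}P_k'Y_k$, where $Y_k=P_{k+1}\cdots P_N$ if $k<N$, and $Y_N=P_N$. By \eqref{est:P} and \eqref{est:prod}, both $P_{k-1}$ and $Y_k$ are within $C2^{-\sigma k}$ of $P_k$. So \eqref{eq:PPP} gives
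\[
|P_{k-1}P_k'Y_k|=|P_{k-1}P_k'Y_k-P_kP_k'P_k|\le C2^{-\sigma k}|B_k'| .
\]
The sum of these bounds is at most $Cg$.
\end{proof}

We now add the corrector. The symmetrizer is $S=\sum_jM_j^*M_j$, with the following matrices $M_j$.

\begin{prop}\label{p:symm}
There is a constant $k_0$ with the following property. If $\rho h_{k_0}\ge1$, there are matrix functions $M_1,\dots,M_r\in\mc C^1(I)$ and real functions $\mu_1,\dots,\mu_r$ such that
\begin{equation}\label{est:equiv}
C^{-1}|w|^2\le\sum_j|M_jw|^2\le C|w|^2\qquad(w\in\C^m),
\end{equation}
and such that $F_j:=M_j'-i\rho M_j(B-\mu_j)$ satisfies, on every interval $J\subset I$,
\begin{equation}\label{est:F}
\int_J|F_j|\le C\bigl(1+T+|J|^\gamma\log^\ell\rho\bigr).
\end{equation}
\end{prop}

\begin{proof}
Choose $N\ge k_0$ with $1\le\rho h_N<2$, and put
\[
\mu_q=\lambda_q(B_N),\qquad\wt B=\sum_q\mu_q\,\Pi_q(B_N).
\]
Since $B=\sum_q\lambda_q(B)\Pi_q(B)$, Lemma \ref{l:proj} gives $|\wt B-B|\le C|B_N-B|$. For each $j$, take $Q$ from Lemma \ref{l:product} and define
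\[
R=\sum_{q\ne j}\frac{\Pi_q(B_N)}{\mu_q-\mu_j},\qquad Z=QP_N'R,\qquad M_j=Q+\frac1{i\rho}Z .
\]

By \eqref{est:sup},
\begin{equation}\label{est:small}
\rho^{-1}|B_N'|\le h_N|B_N'|\le C2^{-\sigma N}.
\end{equation}
Together with Lemma \ref{l:product}, this gives $|M_j-\Pi_j(B)|\le C2^{-\sigma k_0}$. We now fix $k_0$ so large that $|\sum_jM_j-\Id|\le1/2$. Then $|w|\le2\sum_j|M_jw|$, and \eqref{est:equiv} follows.

Next we compute $F_j$. From $Q=QP_N$ and \eqref{eq:PPP} we get
\[
Q(\wt B-\mu_j)=0,\qquad QP_N'P_N=0,\qquad Q'=Q'P_N+QP_N' .
\]
Also $R(\wt B-\mu_j)=\Id-P_N$. Hence $i\rho M_j(\wt B-\mu_j)=QP_N'(\Id-P_N)=QP_N'$, and
\begin{equation}\label{eq:F}
F_j=Q'P_N+\frac1{i\rho}Z'+i\rho M_j(\wt B-B).
\end{equation}

The first term is bounded by $Cg$, by Lemma \ref{l:product}. For the second, the chain rule gives
\[
|Z'|\le C\bigl(|Q'|+|B_N'|\bigr)|B_N'|+C|B_N''|\le C2^{\sigma N}g\,|B_N'|+C|B_N''| .
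\]
Using \eqref{est:small} and $1\le\rho h_N<2$, we conclude that
\[
|F_j|\le C\bigl(g+h_N|B_N''|+h_N^{-1}|B-B_N|\bigr).
\]
By \eqref{est:Lp}, the last two terms have $L^p(I)$ norm at most $C\log^\ell(1/h_N)\le C\log^\ell\rho$. H\"older's inequality and \eqref{est:g} now give \eqref{est:F}.
\end{proof}

\subsection{Energy estimates}

Let $U(t,\tau,\xi)$ be the propagator of \eqref{eq:ode}.

\begin{prop}\label{p:U}
There are constants $C_1,C_2,\wt\beta$ such that, for all $t,\tau\in[0,T]$ and all $\xi$,
\begin{equation}\label{est:U}
|U(t,\tau,\xi)|\le C_1e^{C_2T}\,\jap^{\ell\wt\beta|t-\tau|^\gamma}.
\end{equation}
\end{prop}

\begin{proof}
If $\rho h_{k_0}<1$, then $\rho T\le C(1+T)$, and the trivial bound $|U|\le e^{C\rho T}$ suffices.

Otherwise, let $v$ solve \eqref{eq:ode}, and consider on $I$ the energy
\[
E=Sv\cdot v=\sum_j|M_jv|^2 .
\]
We have $(M_jv)'=-i\rho\mu_jM_jv+F_jv$, with $\mu_j$ real. So, by \eqref{est:equiv},
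\[
|E'|=\Bigl|2\re\sum_jF_jv\cdot M_jv\Bigr|\le C\sum_j|F_j|\,E .
\]
Gronwall's lemma, \eqref{est:F} and \eqref{est:equiv} give \eqref{est:U} for $t,\tau\in I$, in either order. When $\ell=0$ we use here $|J|^\gamma\le1+T$.

The function $-B(T-\cdot)$ satisfies the same hypotheses as $B$, so the estimate also holds for $t,\tau\in[T/4,T]$. In the remaining case $T/2$ lies between $t$ and $\tau$. We then write $U(t,\tau,\xi)=U(t,T/2,\xi)U(T/2,\tau,\xi)$, which squares $C_1$ and doubles $C_2$ and $\wt\beta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:Z}, \ref{th:LZ} and \ref{th:CP}]
Let $\beta(t)=\ell\wt\beta t^\gamma$ and $f=Lu$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
\wh u(t,\xi)=U(t,0,\xi)\,\wh u(0,\xi)+\int_0^tU(t,\tau,\xi)\,\wh f(\tau,\xi)\,d\tau .
\end{equation}
Multiply by $\jap^{s-\beta(t)}$ and take the $L^2$ norm in $\xi$. By \eqref{est:U} and Minkowski's inequality,
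\[
\|u(t)\|_{H^{s-\beta(t)}}\le C_1e^{C_2T}\Bigl(\|u(0)\|_{H^s}+\int_0^t\|f(\tau)\|_{H^{s-\beta(t)+\beta(t-\tau)}}\,d\tau\Bigr).
\]
Since $\beta$ is concave, $\beta(t)-\beta(t-\tau)\ge\beta(T)-\beta(T-\tau)$ for $\tau\le t\le T$. This proves Theorems \ref{th:Z} and \ref{th:LZ}.

For Theorem \ref{th:CP}, define $u$ by \eqref{eq:duhamel}, with $u(0)=u_0$. For almost every $\xi$, the function $\wh u(\cdot,\xi)$ is continuous and bounded by
\[
C_1e^{C_2T}\jap^{\beta(T)}\Bigl(|\wh u_0(\xi)|+\int_0^T|\wh f(\tau,\xi)|\,d\tau\Bigr).
\]
Dominated convergence gives a solution in $\mc C([0,T];H^{s-\beta(T)})$, and the same bound gives continuous dependence. It is unique because, on each bounded set of frequencies, the problem is a linear ordinary differential equation in $L^2$ with bounded coefficients.
\end{proof}

\section{An example: the case $p=1$}\label{s:p1}

For the wave equation, Tarama's theorem needs only $p=1$ and boundedness. It is pointed out in \cite{CDFM} that the construction for systems requires $p>1$. The following example shows that Theorem \ref{th:Z} itself fails at the endpoint.

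\begin{prop}
For $n=1$, $m=3$ and $T=1$ there is a bounded coefficient $A(t)$, with eigenvalues $-1,0,1$ for every $t$, which satisfies \eqref{hyp} with $p=1$ and $\ell=0$, and for which \eqref{est:Z} is false for every $s$.
\end{prop}

\begin{proof}
For $0<t\le1$, consider the column vectors
\[
z(t)=t\begin{pmatrix}\cos\log t\\ \sin\log t\end{pmatrix},\qquad
\nu(t)=\begin{pmatrix}-\sin\log t\\ \cos\log t\end{pmatrix}.
\]
They satisfy $\nu\cdot z=0$ and $\nu\cdot z'=1$. Define the block matrix
\[
A(t)=\begin{pmatrix}0_{2\times2}&z'(t)\\ \nu(t)^{\mathsf T}&0\end{pmatrix},\qquad A(0)=A(1).
\]
It is bounded, and its characteristic polynomial is $\lambda(\lambda^2-1)$. Since $|A''|\le Ct^{-2}$, the left side of \eqref{hyp} with $p=1$ is at most $C\tau+C\tau^2\int_{2\tau}^\infty t^{-2}dt\le C\tau$.

For $\phi\in H^\infty(\R)$, the function
\[
u(t,x)=\bigl(-z(t)\,\partial_x\phi(x),\ \phi(x)\bigr)
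\]
solves $Lu=0$ with $u(0)=(0,0,\phi)$, and so loses one derivative. To obtain a function that is $\mc C^1$ in time, replace $z$ by $\chi(t/\varepsilon)z$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty[$. The resulting $u_\varepsilon$ agrees with $u$ at $t=0$ and for $t\ge\varepsilon$, and $\|Lu_\varepsilon(t)\|_{H^s}$ is bounded uniformly in $t$ and $\varepsilon$. Letting $\varepsilon\to0$ in \eqref{est:Z} would give $\|\partial_x\phi\|_{H^s}\le C\|\phi\|_{H^s}$ for all $\phi$, which is false.
\end{proof}

\begin{rem}
This coefficient is discontinuous at $t=0$. If instead the coefficients satisfy \eqref{hyp} with $p=1$ and are H\"older continuous of some order $\sigma>0$, our proof still applies. Indeed, \eqref{est:sup} then follows directly from \eqref{eq:steklov}. The remaining steps are unchanged, with $\gamma=0$ and with constants that may depend on $T$ and on the H\"older norm. One obtains no loss for $\ell=0$ and a fixed loss for $\ell=1$.
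\end{rem}

{\small
\begin{thebibliography}{99}

\bibitem{CDGS} F. Colombini, E. De Giorgi, S. Spagnolo:
{\it Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), {\bf 6} (1979), 511--559.

\bibitem{CDFM} F. Colombini, D. Del Santo, F. Fanelli, G. M\'etivier:
{\it The well-posedness issue in Sobolev spaces for hyperbolic systems with Zygmund-type coefficients},
Comm. Partial Differential Equations, {\bf 40} (2015), 2082--2121; arXiv:1404.4654.

\bibitem{CDFM2} F. Colombini, D. Del Santo, F. Fanelli, G. M\'etivier:
{\it On the Cauchy problem for microlocally symmetrizable hyperbolic systems with log-Lipschitz coefficients},
arXiv:1610.03884 (2016).

\bibitem{CDR} F. Colombini, D. Del Santo, M. Reissig:
{\it On the optimal regularity of coefficients in hyperbolic Cauchy problems},
Bull. Sci. Math., {\bf 127} (2003), 328--347.

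\bibitem{Fan} F. Fanelli:
{\it Some local questions for hyperbolic systems with non-regular time dependent coefficients},
arXiv:1512.08745 (2015).

\bibitem{GG} M. Ghisi, M. Gobbino:
{\it Fifty years of wave equations with time-dependent propagation speeds: a variational perspective and new frontiers},
arXiv:2608.24286 (2026).

\bibitem{JS} H. Johnen, K. Scherer:
{\it On the equivalence of the $K$-functional and moduli of continuity and some applications},
Lecture Notes in Math., {\bf 571}, Springer, Berlin (1977), 119--140.

\bibitem{Kato50} T. Kato:
{\it On the adiabatic theorem of quantum mechanics},
J. Phys. Soc. Japan, {\bf 5} (1950), 435--439.

\bibitem{Kato} T. Kato:
``Perturbation Theory for Linear Operators'', Springer, Berlin (1995).

\bibitem{NR} G. Nenciu, G. Rasche:
{\it On the adiabatic theorem for nonself-adjoint Hamiltonians},
J. Phys. A, {\bf 25} (1992), 5741--5751.

\bibitem{Tar} S. Tarama:
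{\it Energy estimate for wave equations with coefficients in some Besov type class},
Electron. J. Differential Equations (2007), Paper No. 85.

\bibitem{Young} L. C. Young:
{\it An inequality of the H\"older type, connected with Stieltjes integration},
Acta Math., {\bf 67} (1936), 251--282.

\end{thebibliography}
}

\end{document}
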